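\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\def\PP{\mathbb P}\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\EE{\mathbb E}\def\DD{\mathbb D}
\def\cO{\mathcal O}\def\cC{\mathcal C}\def\cL{\mathcal L}\def\cI{\mathcal I}
\def\cB{\mathcal B}\def\cT{\mathcal T}\def\cQ{\mathcal Q}
\def\tX{\tilde{\mathcal X}}\def\bM{\overline M}
\def\sE{\mathsf E}\def\sZ{\mathsf Z}\def\sK{\mathsf K}\def\sT{\mathsf T}\def\sY{\mathsf Y}
\def\virt{^{\mathrm{vir}}}\def\lpri{_{\mathrm{pri}}}
\def\eps{\epsilon}\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Elliptic Legendrian curves]{The number of elliptic Legendrian curves in projective three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

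\begin{document}

\begin{abstract}
Vainsencher's problem asks for the number of Legendrian curves in $\PP^3$ that meet general points and lines. The answer has been known for rational curves. We solve the problem for elliptic curves of every degree. For point conditions we obtain a closed formula; in particular, $40$ elliptic Legendrian sextics pass through six general points.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic form on $\CC^4$ defines a contact structure on $X=\PP^3$, given by a twisted one-form
$$\theta\in H^0(X,\Omega_X\otimes L),\qquad L=\cO_X(2).$$
A reduced curve in $X$ is \emph{Legendrian}, or a contact curve, if $\theta$ restricts to zero on its smooth locus. By the work of Bryant \cite{Br}, these curves are the twistor lifts of superminimal surfaces in the four-sphere.

Vainsencher asked for the number of Legendrian curves meeting a prescribed number of general points and lines (see \cite{Ka}). Curves of low degree and plane curves, which are unions of lines, were treated in \cite{LV, Am, Ka}. Muratore settled the case of rational curves: he counted the trees of rational Legendrian curves by an Euler class \cite{M1}, and then removed the reducible ones \cite{M2}. To our knowledge, no non-zero count of irreducible curves of positive genus has been made. Such curves first occur in degree six (see \cite{CM}), which Kalinin \cite{Ka} found to be out of reach of direct computation.

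Here we answer the question in genus one. For $2a+b=2d$, let $E_d(a,b)$ be the number of irreducible Legendrian curves of degree $d$ and geometric genus one that pass through $a$ general points and meet $b$ general lines. We will see that these curves are finite in number and smooth.

\begin{theo}\label{thm1}
The number $E_d(d,0)$ of elliptic Legendrian curves of degree $d$ through $d$ general points is the coefficient of $s^{d-6}$ in
$$\frac{(d-1)!}{3}\cdot\frac{1+28s+36s^2}{(1-2s)(1+s)}\cdot e^{d(s+s^2)}.$$
\end{theo}

For $d=6,7,8,9$ this gives $40$, $8640$, $569520$ and $31799040$.

The answer for arbitrary $(a,b)$ is best stated with generating series. Let $H$ be the hyperplane class. Given a flat family of curves $(\pi,f):\cC\to S\times X$ over a proper stack and a class $\xi\in A_*S$, we put
$$h_i=\pi_*f^*H^i,\qquad \la\xi\ra=\int_\xi\exp(t_1h_1+t_2h_2+t_3h_3).$$
A sum over all degrees $d\ge1$ is always understood, so that $\la\xi\ra\in\QQ[t_2,t_3][[e^{t_1}]]$. We write $\omega$ for the relative dualizing sheaf and for its first Chern class. On $\bM_g(X,d)$ the sheaf $\EE=\pi_*(\omega\otimes f^*L)$ is locally free of rank $2d+g-1$.

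\begin{defi}
We define
\begin{gather*}
F=\la e(\EE)\cap[\bM_0(X,d)]\ra,\qquad G=\la e(\EE)\cap[\bM_1(X,d)]\virt\ra,\\
W^{(i)}=\la \pi_*(\omega\cdot f^*H^i)\,e(\EE)\cap[\bM_0(X,d)]\ra,\qquad i=0,1,2.
\end{gather*}
Denoting derivatives in $t_1,t_2,t_3$ by subscripts, we set
$$A=F_2^2+2F_1F_3,\qquad B=W^{(0)}F_3+W^{(1)}F_2+W^{(2)}F_1.$$
\end{defi}

The coefficients of $F$, $G$ and $W^{(i)}$ are twisted Gromov--Witten invariants of $\PP^3$. Each is an explicit finite sum by torus localization \cite{GP}.

\begin{theo}\label{thm2}
The series $\sE=\sum E_d(a,b)\,e^{dt_1}t_2^bt_3^a/(a!\,b!)$ is determined by
\begin{multline*}
\sE(t_1+F_2,\,t_2+F_1,\,t_3)=G-\tfrac12\log\bigl((1+F_{12})^2-F_{11}F_{22}\bigr)\\
+\tfrac1{12}\bigl(61F_2+47W^{(1)}-71A\bigr)-\tfrac52B+F_2^3+6F_1F_2F_3.
\end{multline*}
\end{theo}

The form $f^*\theta$ is a section of $\EE$, so $G$ is a virtual count of Legendrian stable maps of genus one. It differs from $\sE$ for two reasons. First, maps that contract a genus one subcurve form an excess locus. Second, the singular points of Legendrian curves are rigid: a node, a cusp, a tacnode or an ordinary triple point cannot be deformed away in a flat family. Singular curves of arithmetic genus one therefore move in families of the same dimension as the smooth ones.

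The proof removes these contributions in turn. In Section two we show that the relevant Legendrian curves form smooth schemes of the expected dimension. In Section three we sort them by their minimal genus one subcurves, and deduce both theorems from three propositions. The first, proved in Section four, evaluates the excess locus. It has the shape of Zinger's comparison of standard and reduced invariants \cite{Zi}, and we prove it by splitting the intrinsic normal cone on the blow-up of \cite{VZ, HL}, as Chang and Li did for the quintic \cite{CL}. The second, proved in Sections five and six, counts the singular curves. The third, proved in Section seven, evaluates $F$ and $G$ for point conditions by means of Getzler's relation \cite{Ge}.

The absence of elliptic Legendrian curves of degree at most five is not used in the proof. It appears at the end as the cancellation of five coefficients, which checks the constants in Theorem \ref{thm2}. We do not treat genus two and higher, where our dimension count no longer excludes multiple covers.

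\section{Moduli of Legendrian curves}

We work over $\CC$, with rational Chow groups. Let $D=\ker\theta\subset T_X$. Then $\det D=L$ and $c(D)=1+2H+2H^2$. The group $\mathrm{Sp}_4$ preserves $\theta$ and is transitive on $X$. For $o\in X$, the complement of the polar plane $o^\perp$ has affine coordinates in which
$$\theta=dz+\alpha,\qquad\alpha=x\,dy-y\,dx.$$
The map $(x,y,z)\mapsto(x,y)$ is the projection from $o$; we call it \emph{the projection}. Along a Legendrian branch $z$ is a primitive of $-\alpha$. Hence a Legendrian germ maps birationally onto its projection.

By \emph{constraints of weight $2a+b$} we mean $a$ general points and $b$ general lines. Let $S$ be an $n$-dimensional family of distinct reduced curves. By Kleiman's theorem \cite{Kl}, the bracket of any compactification of $S$ counts the members of $S$ that meet constraints of weight $n$. We denote it by $\la S\ra$. No member meets constraints of larger weight.

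\begin{lemm}\label{h1}
Let $f:C\to X$ be a finite map from a connected reduced curve of arithmetic genus $g$. Then $h^1(f^*\cO(j))\le\max(g-j,0)$ for $j\ge0$.
\end{lemm}

\begin{proof}
A non-zero section of the torsion free sheaf $\omega_C(-j)$ does not vanish along a general plane section. Thus $h^0(\omega_C(-j))$, which starts at $g$, decreases strictly until it reaches zero. Now apply Serre duality.
\end{proof}

We call a connected Legendrian curve \emph{simple} if each of its singular points is a plane ADE singularity whose Zariski tangent space is the contact plane. The projection is then an embedding near each singular point in the chart. Conversely, we have the following.

\begin{lemm}\label{ade}
A Legendrian germ whose projection is an ADE singularity is simple.
\end{lemm}

\begin{proof}
Let $\phi=0$ be the projection. In suitable local coordinates there is an Euler field $\mathbf e$ with positive weights such that $\mathbf e(\phi)=\phi$. The part $\alpha_k$ of $\alpha$ of weight $k>0$ satisfies $k\alpha_k=d\iota_{\mathbf e}\alpha_k+\iota_{\mathbf e}d\alpha_k$, and the last term restricts to zero on the curve. So $\alpha$ has a primitive on the curve that is holomorphic in $(x,y)$, and the germ is
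\begin{equation}\label{germ}
z=\zeta(x,y),\qquad\phi(x,y)=0.
\end{equation}
Write $d\zeta+\alpha=\iota_\xi(dx\wedge dy)$. The vector field $\xi$ is tangent to $\phi=0$, so it vanishes at the singular point. At that point, therefore, $\theta=d(z-\zeta)$.
\end{proof}

Over the open subset of the Hilbert scheme that parameterizes connected reduced curves with planar singularities, $\EE$ is defined and $f^*\theta$ gives a section $\sigma$ of it. We use the same letter for the section over $\bM_g(X,d)$. Let $\cL_{g,d}$ be the open subscheme of $(\sigma=0)$ formed by the simple curves of degree $d$ and arithmetic genus $g$.

For smooth curves the next lemma is well known (cf. \cite{Ye}). Its local part is a form of the non-degeneracy of the period map of a simple singularity (cf. \cite{VG}).

\begin{lemm}\label{tangent}
The tangent space to $\cL_{g,d}$ at $C$ injects into $H^0(C,L)$.
\end{lemm}

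\begin{proof}
On the smooth locus of $C$ a tangent vector is a normal field $v$, and the section $u=\theta(v)$ satisfies
\begin{equation}\label{ham}
du+\iota_vd\theta=0\quad\text{on }C.
\end{equation}
If $u=0$, then $v$ lies in $D$ and is $d\theta$-orthogonal to $T_C$, so $v=0$ as a normal field. It remains to prove that $u$ is regular at a singular point.

We use \eqref{germ}. The field $\xi$ has divergence $2$, and $\xi(\phi)=c\phi$ for a function $c$. Let $J=(\phi_x,\phi_y)$; this ideal contains $\phi$. The deformation $z=\zeta+\eps a$, $\phi=\eps b$ is Legendrian exactly when $d(\phi-\eps b)\wedge(d\zeta+\alpha+\eps\,da)$ is divisible by $\phi-\eps b$. This forces $cb-\xi(b)\in J$.

The field $\xi-c\,\mathbf e$ annihilates $\phi$, so it is a multiple of the Hamiltonian field of $\phi$. It thus takes values in $J$ and has divergence zero at the origin. It follows that $c$ is a unit and that $b-\mathbf e(b)\in J$. For an ADE singularity the eigenvalues of $\mathbf e$ on $\cO/J$ are less than one, so $b\in J$. Hence the deformation is locally induced by a vector field $v$ on $X$, and $u=\theta(v)$ is regular.
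\end{proof}

\begin{prop}\label{dim}
For $g=0,1$ the scheme $\cL_{g,d}$ is smooth of pure dimension $2d+1-g$, or empty. All other connected Legendrian curves of degree $d$ form a family of dimension at most $2d-1$.
\end{prop}

\begin{proof}
At a simple curve the Hilbert scheme has dimension at least $4d$, so $\cL_{g,d}$ has dimension at least $2d+1-g$ there. By Lemmas \ref{h1} and \ref{tangent}, its tangent space has dimension at most $2d+1-\min(g,2)$. This settles the simple curves.

Now take an irreducible family of curves that are not simple. After shrinking and an \'etale base change, it has a simultaneous normalization, and the singular points and their preimages form sections. Let $C$ be a member. A tangent vector at $C$ gives a field $v=(\dot x,\dot y,\dot z)$ along the normalization, and it is determined by $u=\theta(v)$ as before.

Center the coordinates at a singular point. Suppose its branches have multiplicities $m_1,\dots,m_r$ with sum $m$, and its tangent lines span a space of dimension $k\le2$. We choose local parameters $\tau_i$ that vanish along the sections, so that $v(0)$ is the same on all branches. Then \eqref{ham} gives
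$$u\equiv\dot z(0)+2\bigl(\dot y(0)x-\dot x(0)y\bigr)\mod\tau_i^{m_i+1}.$$
Thus $u\in H^0(C',L)$, where $C'\to C$ is the partial normalization with local rings $\cO_C+\prod\tau_i^{m_i+1}\CC\{\tau_i\}$.

Since $z$ has order at least $2m_i$ on the $i$-th branch, the image of $\cO_C$ in $\prod\CC\{\tau_i\}/(\tau_i^{m_i+1})$ is spanned by $1,x,y$, and has dimension $1+k$. The $\delta$-invariant of $C'$ at this point is therefore $(r-1)+(m-k)$, so $p_a(C')\ge m-k$. If $m-k\le1$, the projection is a double point, or a triple point with at least two tangents. It is then of type A or D, and the germ is simple by Lemma \ref{ade}. As $C$ is not simple, we conclude that $p_a(C')\ge2$. Lemma \ref{h1} gives $h^0(C',L)\le2d-1$.
\end{proof}

We call a family of degree $d$ maps \emph{negligible} if its image in the Chow variety has dimension less than $2d$. Since $2(d-1)+1<2d$, we obtain

\begin{coro}\label{negl}
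The degree $d$ maps whose image is a connected Legendrian curve outside $\cL_{0,d}\cup\cL_{1,d}$ form a negligible family. None of them meets constraints of weight $2d$.
\end{coro}

In particular, the curves counted by $E_d(a,b)$ are smooth and finite in number.

A curve in $\cL_{0,d}$ is a nodal tree of smooth rational curves. A curve in $\cL_{1,d}$ consists of its minimal genus one subcurve, called the \emph{core}, and such trees attached to it at nodes \cite[\S3]{Sm}. As the singularities are planar, the core is one of the following:
\begin{enumerate}
\item a smooth elliptic curve;
\item a \emph{$k$-cycle} of rational curves, $k\ge1$, where a $1$-cycle is a nodal rational curve;
\item a \emph{cuspidal} rational curve;
\item a \emph{tacnodal} core, formed by two smooth rational curves that are simply tangent;
\item a \emph{triple} core, formed by three smooth rational curves through an ordinary triple point.
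\end{enumerate}
The \emph{type} of a curve records its core, its dual graph and the degrees of its components.

Fix a type. On the space of maps from the pointed normalizations of the components we impose $\sigma=0$, so that $df$ takes values in $D$. We then impose
\begin{itemize}
\item $f(p)=f(p')$ at each node (three equations);
\item $df(p)=0$ at a cusp (two equations);
\item $f(p)=f(p')$ and $df(p)\wedge df(p')=0$ in $\det D$ at a tacnode (four equations);
\item $f(p)=f(p')=f(p'')$ at a triple point (six equations).
\end{itemize}
We call the result the \emph{gluing scheme} of the type.

\begin{lemm}\label{glue}
At a point representing a curve of the given type, the gluing scheme is \'etale over $\cL_{g,d}$. In particular it is smooth there, and each type is open and closed in $\cL_{g,d}$.
\end{lemm}

\begin{proof}
Near such a point the maps factor through a locally trivial family of singular curves. At a triple point this uses the linear relation among three tangent vectors in the rank two bundle $D$. The family is embedded in $X$, and $\sigma$ vanishes on it because it vanishes on a fiberwise dense open subset. So we get a morphism to $\cL_{g,d}$. It is unramified, since a locally trivial family determines its pointed normalization. Counting equations shows that the source has dimension at least $2d+1-g$. By Proposition \ref{dim} the morphism is \'etale.
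\end{proof}

\section{The decomposition of the count}

Let $\sZ_k$, $\sK$, $\sT$ and $\sY$ be the brackets of the families of $k$-cycles, and of cuspidal, tacnodal and triple cores, with no trees attached. The bracket of the smooth cores is $\sE$. Let $\cI_d\subset\bM_0(X,d)$ be the closure of the locus of smooth rational Legendrian curves. We put
\begin{gather*}
\Gamma=\la[\cI_d]\ra,\qquad U^{(i)}=\la\pi_*(\omega\cdot f^*H^i)\cap[\cI_d]\ra,\\
A_\Gamma=\Gamma_2^2+2\Gamma_1\Gamma_3,\qquad
M=\begin{pmatrix}\Gamma_{12}&\Gamma_{22}\\ \Gamma_{11}&\Gamma_{12}\end{pmatrix}.
\end{gather*}
A derivative with an index outside $\{1,2,3\}$ is zero by convention. We write $\mathbf u=(t_1+F_2,\,t_2+F_1,\,t_3)$.

\begin{lemm}\label{trees}
We have $\la\cL_{1,d}\ra=(\sE+\sum_k\sZ_k+\sK+\sT+\sY)(\mathbf u)$, and
$$F_i=\Gamma_i(\mathbf u),\qquad W^{(i)}=U^{(i)}(\mathbf u)+\sum_jF_{i+j}F_{3-j}.$$
\end{lemm}

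\begin{proof}
The scheme $\cL_{0,d}$ is open in $(\sigma=0)\subset\bM_0(X,d)$. Any component not meeting it has dimension at least $2d+1$. Only finitely many genus zero stable maps of degree $d$ have a given image in $\cL_{1,d}$, so such a component is negligible by Corollary \ref{negl}. The integrals defining $F$ and $W^{(i)}$ involve constraints of weight at least $2d$; for $i=2$ the factor $H^2$ supplies the last line. We may thus replace $e(\EE)\cap[\bM_0(X,d)]$ in them by the class of the closure $\overline\cL_{0,d}$ (cf. \cite{M1, M2}).

The universal curve over $\overline\cL_{0,d}$ is a fiber bundle over $X$, by $\mathrm{Sp}_4$-equivariance. The push-forward of $\exp(\sum t_ih_i)$ from it to $X$ is $\sum_jF_{3-j}H^j$. To attach $k$ trees to the members of a family, we take the fiber product over $X^k$ with $k$ copies of this universal curve. This product is reduced and of the expected dimension. Moving each tree by the stabilizer of its attaching point shows that, in general, the trees are disjoint and each meets the given curve in a single node. Each tree inserts the class
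$$\pi_*\Bigl(\sum_jF_{3-j}f^*H^j\Bigr)=F_2h_1+F_1h_2.$$
Summing over $k$ with weights $1/k!$ replaces $t$ by $\mathbf u$. This proves the first formula.

For the others, we split the universal curve over $\overline\cL_{0,d}$ into its irreducible components. A component parameterizes a smooth rational curve with trees attached at points $p_1,\dots,p_k$. The same computation gives $F_i=\Gamma_i(\mathbf u)$. On such a component $\omega$ restricts to $\omega(\sum p_n)$, up to vertical divisors whose fibers are contracted by $f$; these do not affect $\pi_*(\omega\cdot f^*H^i)$. The points $p_n$ contribute $\sum_j\Gamma_{i+j}(\mathbf u)F_{3-j}$.
\end{proof}

\begin{prop}\label{prop1}
We have $G=\la\cL_{1,d}\ra+\frac1{12}\bigl(W^{(1)}-F_2-A\bigr)$.
\end{prop}

\begin{prop}\label{prop2}
We have $2k\,\sZ_k=\tr M^k$ for $k\ge4$, and
\begin{align*}
6\sY&=\Gamma_2^3+6\Gamma_1\Gamma_2\Gamma_3, & 6\sZ_3&=\tr M^3-12\sY,\\
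\sT&=A_\Gamma+\textstyle\sum_iU^{(i)}\Gamma_{3-i}, & 4\sZ_2&=\tr M^2-2A_\Gamma-6\sT,\\
\sK&=2\Gamma_2+2U^{(1)}-3\sT-8\sY, & 2\sZ_1&=\tr M-4\Gamma_2-2U^{(1)}-5\sK-3\sT-4\sY.
\end{align*}
\end{prop}

\begin{prop}\label{prop3}
Define $s$ by $se^{-2s}=e^{t_1}t_3$. Along $t_2=0$ we have $F=0$ and
$$F_2=s-s^2,\quad F_{12}=s,\quad W^{(1)}=-s+2s^2-\tfrac43s^3,\quad G=-\tfrac1{12}\log(1-2s)-\tfrac13s.$$
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm1}]
By Proposition \ref{prop2},
$$\sum_k\sZ_k+\sK+\sT+\sY=-\tfrac12\log\det(1-M)-5\Gamma_2-4U^{(1)}-\tfrac12A_\Gamma+\tfrac52\sT+9\sY.$$
We evaluate at $\mathbf u$. By Lemma \ref{trees}, $A_\Gamma$ becomes $A$, $U^{(1)}$ becomes $W^{(1)}-A$, and $\sT+6\sY$ becomes $A+B$. Also $1-M$ is the Jacobian matrix of $(t_1,t_2)$ with respect to $(u_1,u_2)$. So the sum becomes
$$\tfrac12\log\bigl((1+F_{12})^2-F_{11}F_{22}\bigr)-5F_2-4W^{(1)}+6A+\tfrac52B-F_2^3-6F_1F_2F_3.$$
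Subtracting this from $\la\cL_{1,d}\ra$, given by Proposition \ref{prop1}, proves Theorem \ref{thm2}.

Now put $t_2=0$. Then $u_2=0$ and $e^{u_1}u_3=se^{-s-s^2}$. Proposition \ref{prop3} turns Theorem \ref{thm2} into
\begin{multline*}
\sum_dE_d(d,0)\frac{(se^{-s-s^2})^d}{d!}=-\tfrac1{12}\log(1-2s)-\log(1+s)\\
+\tfrac56s-\tfrac23s^2+\tfrac19s^3-\tfrac7{12}s^4-\tfrac13s^5-s^6.
\end{multline*}
The derivative of the right side is $s^5(1+28s+36s^2)/\bigl(3(1-2s)(1+s)\bigr)$. Theorem \ref{thm1} follows by Lagrange inversion.
\end{proof}

\section{Contribution from the ghost components}

This section proves Proposition \ref{prop1}. We begin with the blow-up of Vakil and Zinger, in the form given by Hu and Li.

Let $\mathfrak M$ be the stack of stable weighted curves of genus one. Let $\Theta_l\subset\mathfrak M$ be the closure of the locus where the core has weight zero and carries $l$ tails. Blowing up the proper transforms of $\Theta_2,\Theta_3,\dots$ in turn gives $\tilde{\mathfrak M}$. It has a normal crossing divisor $\Delta=\sum_{l\ge1}\Delta_l$, where $\Delta_l$ is smooth and dominates $\Theta_l$. Put $\tX=\bM_1(X,d)\times_{\mathfrak M}\tilde{\mathfrak M}$.

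\begin{theo}[\cite{HL}]\label{HL}
Locally, $\tX$ is the subscheme $(wz_1=wz_2=wz_3=0)$ of a scheme $Z$ smooth over $\tilde{\mathfrak M}$. Here $w$ is an equation of $\Delta$, each $(z_i=0)$ is smooth or empty, and $(wz_1z_2z_3=0)$ has normal crossings. Moreover $R^1\pi_*f^*\cO(1)$ is locally isomorphic to $\cO/(w)$.
\end{theo}

Thus $\tX$ is the union of the primary component $\tX\lpri=(z_1=z_2=z_3=0)$, of dimension $4d$, and the preimages $\tX_l$ of the $\Delta_l$, which are smooth of dimension $4d+2$. We give $\tX$ the pulled back obstruction theory relative to $\tilde{\mathfrak M}$. Its virtual class pushes forward to that of $\bM_1(X,d)$, because $\tilde{\mathfrak M}\to\mathfrak M$ is proper and birational \cite{Co, HW}.

Let $\lambda$ denote the Hodge bundle and its class, and let $\bar\lambda=\lambda+\Delta$. On $\tX_l$ we pull back bundles from $X$ by evaluation at the contracted core. The obstruction bundle there is $V=\lambda^\vee\otimes T_X$. We have $c_3(V)=p(\lambda)$, where
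$$p(x)=-x^3+4Hx^2-6H^2x+4H^3.$$

\begin{lemm}\label{cone}
We have $[\tX_l\cap\tX\lpri]=p(\bar\lambda)\cap[\tX_l]$, and
$$[\tX]\virt=[\tX\lpri]+\sum_l\frac{p(\lambda)-p(\bar\lambda)}{\bar\lambda-\lambda}\cap[\tX_l].$$
\end{lemm}

\begin{proof}
Let $I=(wz_1,wz_2,wz_3)$. The projectivized normal cone of $\tX$ in $Z$ is the sum of the exceptional divisor and the preimage of $(w=0)$ in the blow-up of $Z$ along $\tX\lpri$. So the intrinsic normal cone has one component over each component of $\tX$, of multiplicity one. The component over $\tX\lpri$ is the whole bundle stack, since the obstructions vanish generically. It contributes $[\tX\lpri]$.

Along $\tX_l$ the relative differentials of the $wz_i$ vanish. Hence the obstruction theory gives a surjection $V^\vee\to(I/I^2)|_{\tX_l}$, and locally we can choose a frame of $V^\vee$ that maps to the $wz_i$. On a dense open subset of $\tX_l$ we have $I=(w)$, so the surjection is a section of $V(-\Delta)$ there. In our frame this section is $(z_1,z_2,z_3)$. It therefore extends to $\tX_l$ and vanishes transversally along $\tX_l\cap\tX\lpri$. This proves the first formula.

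Away from this locus, the component of the cone over $\tX_l$ is the preimage of the line subbundle $\cO(\Delta)\subset V$. As the locus has codimension three, the component contributes
$$c_2(V-\cO(\Delta))\cap[\tX_l]=\frac{c_3(V)-c_3(V(-\Delta))}{\Delta}\cap[\tX_l].\qedhere$$
\end{proof}

On $\tX_l$ the sections supported on the core form a subbundle $\lambda\otimes L\subset\EE$. Let $\EE'$ be the quotient, which has rank $2d-1$.

\begin{lemm}\label{primary}
We have
$$\la\cL_{1,d}\ra=\la e(\EE)\cap[\tX\lpri]\ra+\sum_l\la e(\EE')\cap[\tX_l\cap\tX\lpri]\ra.$$
\end{lemm}

\begin{proof}
By \cite{AK}, the finite maps of degree $d$ to $X$ from connected reduced curves of arithmetic genus one form a proper Deligne--Mumford stack. Let $\cB$ be the closure in it of the locus of smooth domains. For $C\in\cL_{1,d}$, Lemma \ref{h1} gives $H^1(T_X|_C)=0$. Hence the Hilbert scheme is smooth at $C$ and its general nearby member is smooth. So $\cB$ coincides with the Hilbert scheme near $\cL_{1,d}$.

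Choose a smooth proper stack $P$ with birational morphisms to $\tX\lpri$ and to $\cB$. It carries two families $(\pi,f):\cC\to P\times X$ and $(\bar\pi,\bar f):\bar\cC\to P\times X$. Both total spaces are normal, so the second is the Stein factorization $\tau:\cC\to\bar\cC$ of the first. The sheaf $R^1\tau_*\cO$ has support finite over $P$. For each $j$ the Leray sequence reads
$$0\to R^1\bar\pi_*\bar f^*\cO(j)\to R^1\pi_*f^*\cO(j)\to\bar\pi_*\bigl(R^1\tau_*\cO\otimes\bar f^*\cO(j)\bigr)\to0,$$
and locally on $P$ the last term does not depend on $j$. Taking $j=1$, we see from Lemma \ref{h1} and Theorem \ref{HL} that it is a line bundle on the divisor $\iota:\Delta_P\to P$ pulled back from $\Delta$.

Taking $j=-2$, we get an exact sequence
$$0\to\bar\EE^\vee\to\EE^\vee\to\iota_*\cQ\to0,\qquad\bar\EE=(R^1\bar\pi_*\bar f^*L^{-1})^\vee,$$
where $\bar\EE$ is locally free of rank $2d$. On the support of $\Delta_P$ the last map is the restriction to the core, so $\cQ^\vee=\lambda\otimes L$ there. Dually, $\EE\to\bar\EE$ has cokernel $\iota_*\cQ^\vee(\Delta_P)$. By Riemann--Roch for a divisor, the Chern class of this cokernel is $1+\iota_*(1+\lambda+2H)^{-1}$. Therefore $e(\bar\EE)=e(\EE)+\iota_*e(\EE')$, and the right side of the lemma is $\la e(\bar\EE)\cap[P]\ra$.

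Let $\bar\sigma$ be the image of $\sigma$ in $\bar\EE$. At a zero of $\bar\sigma$, the form $f^*\theta$ is zero or is supported on a contracted core, so the image curve is Legendrian. If this image lies in $\cL_{0,d}\cup\cL_{1,d}$, then $\bar f$ is finite and birational, and a comparison of genera shows that it is an embedding. All other zeros are negligible. Over a neighborhood of $\cL_{1,d}$, the pair $(\bar\EE,\bar\sigma)$ is the pull-back of the pair $(\EE,\sigma)$ on the Hilbert scheme. So the localized Euler class pushes forward to $[\cL_{1,d}]$ there. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
On $\tX_l$ we have $e(\EE)=(\lambda+2H)e(\EE')$. The two lemmas then give
$$G-\la\cL_{1,d}\ra=\sum_l\la R\cdot e(\EE')\cap[\tX_l]\ra,\qquad
R=\frac{(\lambda+2H)p(\lambda)-(\bar\lambda+2H)p(\bar\lambda)}{\bar\lambda-\lambda}.$$
Since $\lambda^2=0$,
$$R=\bar\lambda^3-2H\bar\lambda^2-2H^2\bar\lambda+8H^3+\lambda\,(\bar\lambda^2-2H\bar\lambda-2H^2).$$

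Let $\cT_l$ be the stack of unordered $l$-tuples of non-constant one-pointed genus zero stable maps, of total degree $d$, whose marked points have the same image. It has dimension $4d+3-2l$. The divisor $\Delta_l$ maps to the normalization of $\Theta_l$, so removing the genus one part defines a morphism $\tX_l\to\cT_l$ (cf. \cite[\S6]{CL}). By taking residues at the $l$ nodes, we see that $e(\EE')$ is $(2H)^{l-1}$ times the product of the classes $e(\EE)$ of the tails. Thus $e(\EE')$ and the constraints give a class of degree $4d-1$ pulled back from $\cT_l$. The terms with $l\ge3$ therefore vanish.

For $l=2$ we need only the degree of $R$ on a general fiber. This fiber is the projectivization, over $\bM_{1,2}$, of the sum of the two tangent lines. On it $H=0$ and $(\Delta_2+\psi_1)(\Delta_2+\psi_2)=0$. As $\psi_1=\psi_2=\lambda+\Delta_1$ on $\bM_{1,2}$, this says that $\bar\lambda^2=0$. Hence $R=0$ on the fiber.

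For $l=1$, the stack $\cT_1$ is the universal curve over $\bM_0(X,d)$. Let $\nu\subset\cT_1$ be the locus of nodes. The push-forward of $R$ has codimension two, so we may ignore a subset of $\cT_1$ of codimension three. Then $\tX_1=\bM_{1,1}\times\mathrm{Bl}_\nu\cT_1$, the class $\Delta_1$ restricts to $-\lambda-\omega$, and $\Delta_2$ restricts to the exceptional divisor. So $\bar\lambda=\Delta_2-\omega$, and $R$ pushes forward to
$$\tfrac1{24}\bigl(\omega^2-[\nu]+2H\omega-2H^2\bigr).$$
Let $\delta$ be the boundary of $\bM_0(X,d)$. Then $\pi_*[\nu]=\delta=-\pi_*\omega^2$. The residue at the node gives
\begin{equation}\label{split}
e(\EE)|_\delta=2H\cdot e(\EE_1)\,e(\EE_2),
\end{equation}
where $\EE_1$ and $\EE_2$ belong to the two halves of the curve. Hence $\la e(\EE)\cap\delta\ra=A$, and the term with $l=1$ is $\frac1{24}(-2A+2W^{(1)}-2F_2)$.
\end{proof}

\section{Degenerations of rational Legendrian curves}

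We call the $1$-cycles and the cuspidal, tacnodal and triple cores \emph{special}. Each has a single singular point, and is the image of a unique genus zero stable map of the same degree. For a triple core the domain has a contracted component.

The derivative $df$ is a section of $\omega\otimes f^*D$ on the universal curve over $\cI_d$. A \emph{crossing} of a map is an ordered pair of distinct points of its domain with the same projection. The \emph{gap} at a crossing is the difference of the two $z$-coordinates.

\begin{lemm}\label{local}
If a point of $\cI_d$ has image in $\cL_{0,d}\cup\cL_{1,d}$, then this image is a smooth rational curve or a special core. All special cores occur. The stack $\cI_d$ is smooth at them, and they form a smooth divisor.

Over a disc transversal to this divisor, the universal curve is a smooth surface. Over the singular point of the core it has the following invariants.
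\begin{center}
\begin{tabular}{l|cccc}
 & $1$-cycle & cuspidal & tacnodal & triple\\ \hline
nodes of the central fiber & $0$&$0$&$1$&$3$\\
contribution of $(df=0)$ to $c_2(\omega\otimes f^*D)$ & $0$&$1$&$2$&$5$\\
total order of vanishing of the gap & $2$&$5$&$3$&$4$
\end{tabular}
\end{center}
The last row is computed on the normalization of the closure of the curve of crossings of nearby fibers.
\end{lemm}

\begin{proof}
The periods of $f^*\theta$ around the vanishing cycles of the domain are among the components of $\sigma$ in a suitable local frame of $\EE$. They equal the periods of $\alpha$. Consider a node $\tau_1\tau_2=\eps$ whose branches have independent tangent vectors $v_1,v_2$ in the projection. Its period is $\eps$ times a function whose central value is a non-zero multiple of $\det(v_1,v_2)$. Such a node cannot be smoothed inside $(\sigma=0)$. This proves the first statement.

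Near a special core we will define a subscheme $\cI'\subset\bM_0(X,d)$ by $2d-1$ equations, so that it agrees with $(\sigma=0)$ where the domain is smooth. We will also find a function $\eps$ on $\cI'$ whose zero scheme is the gluing scheme, and off which the domain is smooth. By Lemma \ref{glue} this zero scheme is smooth of dimension $2d$, while $\dim\cI'\ge2d+1$. It follows that $\cI'$ is smooth and that $\eps$ is a coordinate. By Proposition \ref{dim}, $\cI'=\cI_d$ locally.

\emph{A $1$-cycle.} We take $\cI'=(\sigma=0)$ and let $\eps$ be the gap at the node of the projection. There are two ordered crossings, each with a gap of order one.

\emph{A cuspidal core.} Again $\cI'=(\sigma=0)$. By the versality of the standard unfolding of a cusp, the projection is $(x_1,y_1)=(\tau^2,\tau^3-\eps\tau)$ in coordinates depending on the point of $\cI'$. So $df$ has a simple zero. The crossings are $(\tau_0,-\tau_0)$ with $\eps=\tau_0^2$. Up to an exact form, $\alpha$ is a unit times $y_1dx_1$. Since $\int_{-\tau_0}^{\tau_0}y_1dx_1=-\frac8{15}\tau_0^5$, the gap has order five.

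\emph{A tacnodal core.} Let the common tangent be the $x$-axis. Near the node the domains are double covers $w^2=x_1^2-\eps$, where $x_1$ is a translate of $x$, and
$$y=a(x_1)+w\,(x_1-\beta)\,e(x_1).$$
Here $e$ is a unit, and $\eps,\beta$ are functions on $\bM_0(X,d)$. The period is a constant multiple of $\eps\,(\beta e(0)+O(\eps))$. We define $\cI'$ by dividing this equation by $\eps$. On $\cI'$ we have $\beta\in(\eps)$, and $\eps=\beta=0$ is the tangency condition.

Over a transversal disc, $(x_1,w)$ are coordinates on the surface. In the frame $dx_1/w$ of $\omega$, the components of $df$ generate the ideal $(w,x_1^2)$, of colength two. The crossings are the points $(\beta,\pm w_0)$ with $w_0^2=\beta^2-\eps$, so $w_0$ is a parameter on the curve of crossings. The leading term of the gap is a non-zero multiple of $\int wx_1dx_1=\int_{-w_0}^{w_0}w^2dw$, which has order three.

\emph{A triple core.} Let $w$ be a coordinate on the contracted component $C_0$, with the nodes at the cube roots of unity $w_1,w_2,w_3$. Let $\eps_i$ be their smoothing parameters. Near $C_0$ the projection of any deformation has the form
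$$(x,y)=(x_0,y_0)+\sum_i\gamma_i\Bigl(\frac{\eps_i}{w-w_i}\Bigr),\qquad\gamma_i(\tau)=v_i\tau+O(\tau^2),$$
with the $v_i$ pairwise independent. The period around the $i$-th neck is $\sum_{j\ne i}c_{ij}\eps_i\eps_j$, where $c_{ij}=-c_{ji}$. The central value of $c_{ij}$ is a fixed non-zero constant times $\det(v_i,v_j)/(w_i-w_j)^2$. We define $\cI'$ by replacing the two independent period equations with
$$\eps_1/c_{23}=\eps_2/c_{31}=\eps_3/c_{12},$$
and let $\eps$ be the common value.

Over a transversal disc, $(x-x_0,y-y_0)/\eps$ restricts on $C_0$ to a map $\sum v_i'/(w-w_i)$ for which $\alpha$ has no periods. This condition determines the $v_i'$ up to $\mathrm{GL}_2$. So up to a linear change the map is
$$\Bigl(\frac w{w^3-1},\frac{w^2}{w^3-1}\Bigr),\qquad\text{with}\quad\alpha=\frac{w^2dw}{(w^3-1)^2}.$$
It is an immersion with simple poles at the $w_i$. Hence $df$ is a nowhere vanishing section of $\omega(-C_0)\otimes f^*D$ near $C_0$. Since $\omega\cdot C_0=1$ and $C_0^2=-3$, the contribution to $c_2$ is $2\omega\cdot C_0-C_0^2=5$.

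The limit map has one node, at $w=0,\infty$, and $\int_0^\infty\alpha=-\frac13$. Nearby projections have no other singular point in this neighborhood, because the Milnor fiber of an ordinary triple point has genus one. So there are two ordered crossings, each with a gap of order two.
\end{proof}

\section{Proof of Proposition \ref{prop2}}

We fix constraints of weight $2d$ and compare coefficients. All transversality to the constraints follows from Kleiman's theorem.

Suppose $C_1,\dots,C_k$ are images of points of $\cI_{d_1},\dots,\cI_{d_k}$, where $\sum d_i=d$. Suppose also that their union is connected and meets the constraints. By Corollary \ref{negl}, the union is simple of degree $d$, and
\begin{equation}\label{genus}
1-k+\sum_ip_a(C_i)+\sum_{i<j}C_i\cdot C_j\le1,
\end{equation}
where $C_i\cdot C_j$ is the length of $C_i\cap C_j$. By Lemma \ref{local}, any $C_i$ of arithmetic genus zero is smooth.

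\begin{lemm}
The formulas for $\sY$ and for $\sZ_k$, $k\ge3$, hold.
\end{lemm}

\begin{proof}
Pull back the small diagonal of $X^3$ to the product of three universal curves. The degree of the resulting class gives $\sum_{i+j+k=6}\Gamma_i\Gamma_j\Gamma_k$. By \eqref{genus} the solutions are the ordered triple cores, and by Lemma \ref{glue} each has multiplicity one. This gives the formula for $\sY$.

Next, take $k$ curves with two marked points each, and impose $k$ diagonals cyclically. The degree gives $\tr M^k$. By \eqref{genus}, the curves in a solution are smooth, consecutive ones meet once and transversally, and the others are disjoint. So a solution is a $k$-cycle or, when $k=3$, a triple core. A $k$-cycle occurs $2k$ times, with multiplicity one.

A triple core occurs six times. To find its multiplicity, impose first that $C_2$ meets $C_1$ and $C_3$. Let $\eps$ be the difference of the two meeting points on $C_2$. The equation $\eps=0$ defines the gluing scheme, so $\eps$ is a coordinate on the space of such chains. The projections of $C_1$ and $C_3$ cross transversally, and the remaining equation is the vanishing of the gap there. Up to sign, this gap is the integral of $\alpha$ around a triangle with sides of order $\eps$, which is a unit times $\eps^2$. The multiplicity is therefore two.
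\end{proof}

\begin{lemm}
The formulas for $\sT$ and $\sZ_2$ hold.
\end{lemm}

\begin{proof}
Let $\Lambda$ parameterize ordered pairs of members of the $\cI_{d_i}$, with points $p_1,p_2$ such that $f_1(p_1)=f_2(p_2)$, whose union meets the constraints. By \eqref{genus}, either $C_1\cdot C_2=1$, or the union is a $2$-cycle or a tacnodal core. In every case $p_i$ is a smooth point of $C_i$. By Lemma \ref{local} and equivariance, $\Lambda$ is a smooth complete curve.

Let $\omega_i$ be the cotangent line at $p_i$. The section $df_1(p_1)\wedge df_2(p_2)$ of $\omega_1\otimes\omega_2\otimes L$ vanishes exactly at the tacnodal cores, and simply by Lemma \ref{glue}. So
$$2\sT=\deg(2H+\omega_1+\omega_2)=2A_\Gamma+2\sum_iU^{(i)}\Gamma_{3-i}.$$

Let $S_1,S_2\to\Lambda$ be the two families. The pull-back of the diagonal of $X^2$ to $S_1\times_\Lambda S_2$ has degree $\tr M^2$. We blow up the section $(p_1,p_2)$ and apply the residual intersection formula \cite[Prop.~9.2]{Fu}. The section contributes $\deg(4H+\omega_1+\omega_2)=2A_\Gamma+2\sT$. Each $2$-cycle gives four reduced residual points.

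The other residual points lie over the tacnodal cores. There we use $x$, translated to vanish at $p_i$, as the coordinate on both curves. Then $y_1-y_2=x(x-\eps)e$, where $e$ is a unit and $\eps$ is a coordinate on $\Lambda$. Modulo this function, $z_1-z_2=2\int_0^x(y_1-y_2)\,dx$. Dividing both by $x$ gives the ideal $(x-\eps,\eps^2)$. Each tacnodal core occurs twice in $\Lambda$, so
$$\tr M^2=2A_\Gamma+2\sT+4\sZ_2+4\sT.\qedhere$$
\end{proof}

\begin{proof}[Completing the proof of Proposition \ref{prop2}]
Now let $\Lambda$ parameterize the members of $\cI_d$ together with points mapping to the constraints. By Corollary \ref{negl} and Lemma \ref{local}, it is a smooth complete curve transversal to the divisor of special cores. The pull-back $S\to\Lambda$ of the universal curve is a smooth surface. Its intersection numbers $h=H^2$ and $m=H\cdot\omega$ are the coefficients of $\Gamma_2$ and $U^{(1)}$.

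For a family of genus zero curves, $-\omega^2$ is the number of nodes. So $\omega^2=-\sT-3\sY$. The second row of the table gives
$$\sK+2\sT+5\sY=c_2(\omega\otimes f^*D)=\omega^2+2m+2h,$$
which is the formula for $\sK$.

To count the $1$-cycles, we project from a general point $o$. Then $o\notin f(S)$, and a general fiber projects to a nodal curve. Moreover the projection is birational on the image of every fiber. This is clear for lines and for the finitely many reducible fibers. The other images are not planar, since the Legendrian curves in a plane $p^\perp$ are the lines through $p$. For a non-planar curve, the pairs formed by a secant and a point on it make up an irreducible threefold that dominates $X$. So the points lying on infinitely many secants form a set of dimension at most one, and $o$ avoids these sets for all fibers.

Let $\DD$ be the normalization of the closure in $S\times_\Lambda S$ of the crossings of general fibers. The map $\bar f:S\to\Lambda\times\PP^2$ is birational onto a surface $\bar S$. By adjunction, the image of $\DD$ in $S$ has class $\bar f^*[\bar S]-\omega-3H$, up to contracted curves. Numerically $[\bar S]$ is $dH$ plus $h$ fibers. Hence
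$$\deg_\DD H=2dh-m-3h.$$

The complement of $o$ is the total space of $\cO_{\PP^2}(1)$, so the gap is a section of $\cO(1)$ on $\DD$. It is not identically zero on any component. Its zeros over the singular points of special cores are given by the third row of the table.

Any other zero is a pair $(p,p)$, where the fiber is smooth and embedded at $p$ and its tangent line passes through $o$. Near such a point the curve of crossings is defined by the two divided differences of the projection, and the gap is a unit times the equation of the diagonal. So these zeros add up to the length of the subscheme of $S$ where the tangent line contains $o$. A tangent line is a Lagrangian subspace of $\CC^4$, so it contains $o$ exactly when it lies in $o^\perp$; this also holds scheme-theoretically. The subscheme is thus the ramification scheme of $f^{-1}(o^\perp)\to\Lambda$, of length $H\cdot(H+\omega)=h+m$. Altogether
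$$2dh-m-3h=2\sZ_1+5\sK+3\sT+4\sY+h+m.$$
As $2dh$ is the coefficient of $\tr M$, this is the formula for $\sZ_1$.
\end{proof}

\section{Proof of Proposition \ref{prop3}}

Let $N$ be the projective completion of the total space of $L^{-1}$, and let $i:X\to N$ be the zero section. The class of a line in $X$ spans an extremal ray, and every curve with class on this ray lies in $X$. Since $R^1\pi_*f^*L^{-1}=\EE^\vee$, the positive degree parts of the potentials of $N$ along the ray are $-F$ in genus zero and $G$ in genus one. They depend only on the restrictions of the insertions to $X$.

Because $i^*i_*$ is multiplication by $-2H$, the quantum product along the ray descends to $H^*(X)$. On the ideal spanned by $H,H^2,H^3$ it is
$$H^j*H^k=\sum_n\Phi_{jkn}H^{4-n},\qquad\Phi=\tfrac12t_1^2t_2+2F.$$

\subsection*{Genus zero}
Put $q=e^{t_1}t_3$ and $\vartheta=q\,d/dq$. For dimension reasons $F$ is odd in $t_2$, and $F=t_2\,g(q)+O(t_2^3)$. One Legendrian line meets a general point and a general line, so $g=q+O(q^2)$. From now on we restrict to $t_2=0$, and write $\phi=\Phi_2=\frac12t_1^2+2g$. Associativity for $(H,H,H^3)$ and $(H,H,H^2)$ gives
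$$\phi_{11}\phi_{33}=\phi_{13}^2,\qquad\Phi_{222}=2\phi_{13}.$$
With $s=\vartheta g$, the first equation reads $(1+2\vartheta s)(\vartheta s-s)=2(\vartheta s)^2$. That is,
$$\vartheta s=\rho s,\qquad\rho=(1-2s)^{-1}.$$
Hence $q=se^{-2s}$, so this $s$ is the one in the proposition. We get $F_{12}=s$ and $F_2=g=s-s^2$.

On $\bM_0(X,d)$ we have $h_2+d\,\pi_*(\omega\cdot f^*H)=\sum d_1d_2\,\delta_{d_1,d_2}$, where $\delta_{d_1,d_2}$ runs over the boundary divisors \cite{Pa}. By \eqref{split} this gives $F_2+\partial_1W^{(1)}=F_{12}^2+2F_{11}F_{13}$. Along $t_2=0$ it says that $\vartheta W^{(1)}=2s^2-s$. Thus $W^{(1)}=-s+2s^2-\frac43s^3$.

\subsection*{Genus one}
Let $c^\mu_{jk}$ be the structure constants of $*$, with further lower indices denoting derivatives. Getzler's relation \cite{Ge}, in the form of \cite[(6.1)]{DZ}, states that the genus one potential $\hat G$ satisfies
\begin{multline}\label{getzler}
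3c^\mu_{vv}c^\nu_{vv}\hat G_{\mu\nu}-4c^\mu_{vv}c^\nu_{v\mu}\hat G_{v\nu}-c^\mu_{vv}c^\nu_{vv\mu}\hat G_\nu+2c^\mu_{vvv}c^\nu_{v\mu}\hat G_\nu\\
+\tfrac16c^\mu_{vvv}c^\nu_{v\mu\nu}+\tfrac1{24}c^\mu_{vvvv}c^\nu_{\mu\nu}-\tfrac14c^\mu_{vv\nu}c^\nu_{vv\mu}=0
\end{multline}
for every constant vector $v$. We apply it to $N$ with $v=aH+bH^3$.

The degree zero part of the potential is linear. It enters only the third and fourth terms, where it is evaluated on classes in the image of $i_*$. On $i_*1$, which restricts to $-2H$, its value is $-\frac1{24}\int_Xc_3(T_N)=\frac13$. Also, the operators whose traces occur in the last three terms are nilpotent on the kernel of $i^*$. So we may let $\mu,\nu$ run over $1,2,3$ and take $\hat G=G-t_1/6$.

Put
$$Q=s/t_3,\qquad\ell=a+2Qb,\qquad\beta=Qb,\qquad\kappa=2QH+H^3.$$
We have $(\phi_{11},\phi_{13},\phi_{33})=\rho\,(1,2Q,4Q^2)$, so
$$v*v=\rho\ell^2H^2,\qquad v*H^2=\rho\ell\,\kappa,\qquad c^\nu_{2\nu}=8Q\rho.$$
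The derivative $\partial$ in the direction $v$ is tangent to $t_2=0$. It satisfies $\partial s=s\rho\ell+\beta$ and $\partial Q=Q\rho\ell$. From these we obtain
\begin{align*}
\partial(\rho\ell)&=4\beta\rho^2\ell+2s\rho^3\ell^2,&
\partial(Q\rho\ell)&=Q(4\beta\rho^2\ell+\rho^3\ell^2),\\
\partial(\rho\ell^2)&=6\beta\rho^2\ell^2+2s\rho^3\ell^3,&
\partial(Q\rho)&=Q(2\beta\rho^2+\rho^3\ell),
\end{align*}
and $\partial^2(\rho\ell^2)\equiv48\beta^2\rho^3\ell^2+(8+32s)\beta\rho^4\ell^3$ modulo $\ell^4$. The last three terms of \eqref{getzler} are
$$\tfrac43\,\partial(\rho\ell^2)\,\partial(Q\rho),\qquad\tfrac13\,Q\rho\,\partial^2(\rho\ell^2),\qquad-2\,\partial(\rho\ell)\,\partial(Q\rho\ell).$$

We regard \eqref{getzler} as a quartic form in $(\ell,\beta)$ and take the coefficient of $\beta\ell^3$. The first four terms contribute
$$0,\qquad-4\rho^2Q^{-1}(\hat G_{33}-4Q^2\hat G_{11}),\qquad-4\rho^3\hat G_\kappa,\qquad12\rho^3\hat G_\kappa,$$
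where $\hat G_\kappa=2Q\hat G_1+\hat G_3$. The last three contribute $Q\rho^5$ times
$$8+\tfrac{16}3s,\qquad\tfrac83+\tfrac{32}3s,\qquad-8-16s.$$
Along $t_2=0$ the series $G$ depends only on $q$. In terms of $\Psi=\vartheta G$, the vanishing of the sum becomes
\begin{equation}\label{ode}
(1-4s^2)\,\vartheta\Psi-\Psi=2\rho s(1+2s)\,\Psi+\tfrac23s^2(\rho^3-\rho).
\end{equation}

For $k\ge2$, this equation determines the coefficient of $s^k$ in $\Psi$ from the earlier ones. Since $\cL_{1,1}$ is empty, Proposition \ref{prop1} gives $\Psi=-s/6+O(s^2)$. The function $\Psi=\frac16s(4s-1)\rho^2$ has this initial term. It has $\vartheta\Psi=\frac16s(6s-1)\rho^4$, and substitution shows that it satisfies \eqref{ode}. Therefore
$$\frac{dG}{ds}=\frac{\Psi}{\rho s}=\frac\rho6-\frac13,\qquad G=-\frac1{12}\log(1-2s)-\frac s3.$$
This proves Proposition \ref{prop3}, and with it Theorems \ref{thm1} and \ref{thm2}.\qed

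\end{document}
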